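\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\md}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\pdim}{\operatorname{projdim}}
\newcommand{\rdim}{\operatorname{repdim}}
\newcommand{\cok}{\operatorname{Cok}}
\newcommand{\ke}{\operatorname{Ker}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\red}{{\rm red}}
\newcommand{\Dsg}{D_{\rm sg}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Plane curve singularities and representation dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Mathematics Subject Classification (2020): 13C14, 14H20, 16E10,
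16G30, 16G50.}

\begin{abstract}
By factoring blow-ups into radical embeddings, we show that every plane
curve singularity, reduced or not, has representation dimension at most
three.
It follows that its singularity category has dimension at most one, and
that every threefold singularity of type $cA_n$ has a noncommutative
resolution of global dimension at most three.
\end{abstract}

\maketitle


\section{Introduction and main result}


In what follows, a {\it curve singularity} is a commutative complete
local Cohen--Macaulay ring $R$ of dimension one, with maximal ideal $\m$
and residue field $k$.
It need not be reduced, and it need not contain a field.
An {\it $R$-lattice} is a finitely generated $R$-module without simple
submodules.
For a module $M$ we write $\add(M)$ for the category of direct summands of
finite direct sums of copies of $M$.
A lattice $M$ is a {\it generator-cogenerator} if $\add(M)$ contains $R$
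and the canonical module $\omega$.
Auslander's {\it representation dimension} \cite{A} has the following
version for lattices, see \cite{I1} and \cite{Le}:
\[
\rdim(R) = \inf \{ \gldim(\End_R(M)) \mid M
\text{ a generator-cogenerator} \}.
\]
One has $\rdim(R) \leq 2$ exactly when $R$ is {\it of finite type}, that
is, when it has only finitely many indecomposable lattices up to
isomorphism \cite{AR}, \cite{Le}.

We call $R$ {\it plane} if $\m$ can be generated by two elements.
Equivalently, $R = S/(f)$ with $S$ a complete regular local ring of
dimension two and $f$ a non-zero non-unit.
In this case $\omega \cong R$.
Examples are the rings $k[[x,y]]/(f)$, and the blocks of the group rings
of finite cyclic groups over the $p$-adic integers.

For finite-dimensional algebras the representation dimension can be
arbitrarily large \cite{R1}, while for tame algebras the bound three was
recently obtained in \cite{CCWX}.
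Most plane curve singularities are wild, and their representation
dimension has been determined only in special cases.
If $R$ is reduced, it is finite by a theorem of Iyama \cite{I1}.
Endomorphism rings of finite global dimension are also built from chains
of overrings in \cite{Ko} and \cite{Le}, and are studied further in
\cite{BDG} and \cite{DFI}.
The general bounds in these papers grow with the length of the chain.
For a reduced complex plane curve whose branches are all smooth, the bound
three follows from the existence of a cluster tilting module
\cite{BIKR}, \cite{I2}.
However, it is also shown in \cite{BIKR} that no such module exists when
one branch is singular.
To our knowledge, it has been open whether the representation dimension of
plane curve singularities is bounded at all.
We determine it in all cases.

\vspace{0.2cm}
\begin{Thm}\label{mainthm}
Every plane curve singularity $R$ satisfies $\rdim(R) \leq 3$.
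Hence $\rdim(R) = 3$ unless $R$ is of finite type.
\end{Thm}
\vspace{0.2cm}

The method comes from the work of Erdmann, Holm, Iyama and Schr\"oer
\cite{EHIS}.
They embed an algebra $A$ in a representation-finite algebra $B$ with the
same radical, add the projective and the injective $A$-modules to the
$B$-modules, and control the resulting endomorphism ring by means of the
adjoint functor $X \mapsto X^- = \Hom_A(B,X)$.
As they remark, it is enough that the radical of $A$ is an ideal of $B$.
We use the term {\it radical embedding} in this wider sense.

For a curve, one radical embedding does not suffice, and the difficulty
is to pass through many of them without increasing the global dimension.
Let $B$ be the ring obtained by blowing up $\m$, and let $e \geq 2$ be the
multiplicity of the plane curve singularity $R$.
We will see that the rings $A_i = R + \m^i B$ form a chain of radical
embeddings
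\[
R = A_{e-1} \subseteq A_{e-2} \subseteq \cdots \subseteq A_1
\subseteq A_0 = B.
\]
The main step is to treat this chain as a whole.

\vspace{0.2cm}
\begin{Prop}\label{step}
Let $R$, $B$ and $A_i$ be as above, and let $N$ be a $B$-lattice with
$B \in \add(N)$.
Then $M = A_{e-1} \oplus \cdots \oplus A_1 \oplus N$ satisfies
\[
\gldim(\End_R(M)) \leq \max \{ 3, \gldim(\End_B(N)) \}.
\]
\end{Prop}
\vspace{0.2cm}

The {\it dimension} of a triangulated category \cite{R2} is the least $d$
such that all objects can be obtained from a single one by using finite
sums, summands, shifts and at most $d$ cones.
Let $\Dsg(R)$ be the quotient of $D^b(\md R)$ by the perfect complexes.
The upper bounds for its dimension in \cite{BFK} and \cite{DT} apply to
isolated singularities, and they grow with a Loewy length attached to the
singularity.
Theorem \ref{mainthm} gives the exact value for plane curves.

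\vspace{0.2cm}
\begin{Cor}\label{maincor}
Let $R$ be a plane curve singularity.
\begin{itemize}

\item[(1)]
The dimension of $\Dsg(R)$ is $0$ if $R$ is of finite type, and it is $1$
otherwise.
The dimension of $D^b(\md R)$ is at most $3$.

\item[(2)]
Suppose that $R = k[[x,y]]/(f)$, where $k$ is algebraically closed of
characteristic different from $2$.
Then for each $n$ the singularity category of
$k[[x,y,z_1,\ldots,z_n]]/(f + z_1^2 + \cdots + z_n^2)$
has dimension at most $1$.

\end{itemize}
\end{Cor}
\vspace{0.2cm}

A {\it noncommutative resolution} of a ring is the endomorphism ring of a
finitely generated faithful module, provided it has finite global
dimension.
Which singularities admit one is a basic question, see \cite{DITV}.
The complete threefold singularities of type $cA_n$ are those with an
equation $uv = f(x,y)$.
In the isolated case they have a noncommutative {\it crepant} resolution
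only if all branches of $f$ are smooth \cite{BIKR}.
If crepancy is not required, there is no restriction on $f$.

\vspace{0.2cm}
\begin{Thm}\label{thm2}
Let $k$ be algebraically closed of characteristic different from $2$, let
$f \in k[[x,y]]$ be a non-zero non-unit, and let
$T = k[[x,y,u,v]]/(uv-f)$.
There is a maximal Cohen--Macaulay $T$-module $U$ with $T \in \add(U)$ and
$\gldim(\End_T(U)) \leq 3$.
\end{Thm}
\vspace{0.2cm}

Theorem \ref{mainthm} does not extend to space curves.
We deduce this by adapting Oppermann's method for lower bounds \cite{O}.

\vspace{0.2cm}
\begin{Prop}\label{sharp}
Let $k$ be infinite, let $c \geq 2$, and let
$R = k[[u,x_1,\ldots,x_c]]/I$ be a curve singularity with
$I \subseteq (u,x_1,\ldots,x_c)^{c+1}$.
Then $\rdim(R) \geq c+2$.
\end{Prop}
\vspace{0.2cm}

For instance, the reduced complete intersection
$x_1^3 = x_2^3 = u^3$ in $\mathbb{C}^3$ has representation dimension at
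least four.

In Section \ref{rademb} we factor a blow-up into radical embeddings.
Proposition \ref{step} and Theorem \ref{mainthm} are established in
Section \ref{proofs}, where the generator-cogenerator is also described
explicitly.
Section \ref{applications} deals with Corollary \ref{maincor} and Theorem
\ref{thm2}, and Section \ref{lower} with Proposition \ref{sharp}.
An example is worked out in Section \ref{example}.

All modules are finitely generated, $\ell$ denotes the length over $R$, and
maps are composed from right to left.
Our endomorphism rings are module-finite algebras over complete local
rings.
Their left and right global dimensions therefore agree, and they can be
computed on the simple modules.


\section{Construction of radical embeddings}\label{rademb}


Let $R = S/(f)$ be a plane curve singularity of multiplicity $e \geq 2$,
and write $\m = (x,y)$.
The associated graded ring is
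\[
\gr(R) = \bigoplus_{n \geq 0} \m^n/\m^{n+1} = k[X,Y]/(F),
\]
where $F$, the initial form of $f$, has degree $e$.
In particular, $\gr(R)$ has depth one, and
$\ell(\m^n/\m^{n+1}) = \min \{ n+1, e \}$.

Let $K$ be the total ring of fractions of $R$.
If $I, J \subseteq K$ are lattices and $I$ contains a unit of $K$, we
identify $\Hom_R(I,J)$ with
\[
J:I = \{ a \in K \mid aI \subseteq J \}.
\]
Put $B = \bigcup_n (\m^n : \m^n)$.
We need the following standard facts, see \cite[\S 1]{Li}.
The ring $B$ is module-finite over $R$, and its spectrum is the blow-up
of $R$ along $\m$.
There is a non-zero-divisor $t \in B$ with $\m B = tB$, and
$\m^n = t^nB$ for all large $n$.
Note that $t$ lies in the Jacobson radical of $B$.

Let $\delta(R)$ be the length of $\widetilde{R}/R_\red$, where
$\widetilde{R}$ is the normalization of the reduced ring $R_\red$.
It is finite, because $R$ is complete.
The next two lemmas are classical, and we include their short proofs.

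\vspace{0.2cm}
\begin{Lem}\label{delta}
The ring $B$ is a finite product $B_1 \times \cdots \times B_r$ of plane
curve singularities.
If $R_\red$ is not regular, then $\delta(B_q) < \delta(R)$ for all $q$.
\end{Lem}

\begin{proof}
As $B$ is an $R$-lattice, it is a product of curve singularities.
Its spectrum is a closed subscheme of the blow-up of $S$ at the closed
point, which is a regular scheme of dimension two.
So each factor is plane.

We have $R_\red \subseteq B_\red \subseteq \widetilde{R}$, and $\m$
generates a principal ideal of $B_\red$.
If $R_\red$ is not regular, the first inclusion is therefore strict.
Hence
$\delta(B_q) \leq \ell(\widetilde{R}/B_\red) < \delta(R)$.
\end{proof}

\begin{Lem}\label{conductor}
The following hold:
\begin{itemize}

\item[(1)]
$R \cap t^nB = \m^n$ for all $n \geq 0$;

\item[(2)]
$R:B = \m^{e-1} = t^{e-1}B$.

\end{itemize}
\end{Lem}

\begin{proof}
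(1) Clearly $\m^n \subseteq R \cap t^nB$.
Let $a \in R \cap t^nB$.
For large $l$ we have $a\m^l \subseteq t^{n+l}B = \m^{n+l}$.
If $a \notin \m^n$, then the initial form of $a$ annihilates all
components of $\gr(R)$ of large degree.
This is impossible, since $\gr(R)$ has depth one.

(2) Taking $n$ large, we find $\ell(B/tB) = \ell(\m^n/\m^{n+1}) = e$, and
\[
\ell(B/R) = \ell(B/t^nB) - \ell(R/\m^n) = \binom{e}{2} = \ell(R/\m^{e-1}).
\]
Hence $\ell(B/\m^{e-1}) = e(e-1) = \ell(B/t^{e-1}B)$, and the inclusion
$\m^{e-1} \subseteq t^{e-1}B$ is an equality.
In particular, $\m^{e-1} \subseteq R:B$.
Since $R$ is Gorenstein, $R/(R:B) \cong \Ext^1_R(B/R,R)$ has the same
length as $B/R$.
So $R:B = \m^{e-1}$.
\end{proof}

For $0 \leq i \leq e-1$ consider the subring $A_i = R + t^iB$ of $B$.
Then $A_0 = B$, and $A_{e-1} = R$ by Lemma \ref{conductor}(2).

\vspace{0.2cm}
\begin{Lem}\label{homs}
For $0 \leq i,j \leq e-1$ we have
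\[
A_j:B = t^jB \qquad \text{and} \qquad A_j:A_i = A_j \cap t^{j-i}B.
\]
If $i \geq 1$, then $A_i$ is local and $A_i \subseteq A_{i-1}$ is a
radical embedding.
\end{Lem}

\begin{proof}
Obviously $t^jB \subseteq A_j:B$.
Conversely, if $aB \subseteq A_j$, then
\[
at^{e-1-j}B = a\m^{e-1-j}B \subseteq \m^{e-1-j}A_j
\subseteq R + t^{e-1}B = R.
\]
By Lemma \ref{conductor}(2) we get $at^{e-1-j} \in t^{e-1}B$, that is,
$a \in t^jB$.

An element $a$ lies in $A_j:A_i$ if and only if $a \in A_j$ and
$at^i \in A_j:B$.
This gives the second formula.

For $i \geq 1$ the ideal $A_i \cap tB = \m + t^iB$ is contained in the
radical of $A_i$, and the factor ring is $k$.
So $A_i$ is local with radical $A_i \cap tB = A_i:A_{i-1}$, which is an
ideal of $A_{i-1}$.
\end{proof}


\section{Proof of Theorem \ref{mainthm} and
Proposition \ref{step}}\label{proofs}


We keep the notation of Section \ref{rademb}.
By a {\it $B$-lattice} we mean a $B$-module which is a lattice over $R$.
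For an $R$-lattice $X \subseteq K \otimes_R X$ we identify
$X^- = \Hom_R(B,X)$ with
\[
\{ v \in X \mid Bv \subseteq X \}.
\]
Thus Lemma \ref{homs} says that $A_j^- = t^jB$ is a free $B$-module.
The following is \cite[Lemma 2.2]{EHIS} in the setting of lattices.

\vspace{0.2cm}
\begin{Lem}\label{adjoint}
If $X$ is an $R$-lattice and $Y$ is a $B$-lattice, then
$\Hom_R(Y,X) = \Hom_B(Y,X^-)$.
\end{Lem}

\begin{proof}
An $R$-linear map $Y \to X$ extends to a $K$-linear map
$K \otimes_R Y \to K \otimes_R X$.
So it commutes with the action of $B$, and its image is a $B$-module.
\end{proof}

Let $G = k[X,Y]$ with its usual grading, where $G_n = 0$ for $n < 0$.
Let $\Lambda$ be the ring of square matrices of size $e-1$ whose
$(j,i)$-entry lies in $G_{j-i}$.
A left $\Lambda$-module is the same as a graded $G$-module concentrated in
the degrees $1, \ldots, e-1$.
The indecomposable projective $\Lambda$-modules are the columns
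$\Delta_1, \ldots, \Delta_{e-1}$.
Here $\Delta_i$ is obtained from the free $G$-module with one generator in
degree $i$ by factoring out all components of degree at least $e$.
Such algebras also occur in the tilting theory of homogeneous plane curves
\cite{BIY}.

\vspace{0.2cm}
\begin{Lem}\label{graded}
Every $\Lambda$-module $V$ satisfies $\pdim_\Lambda(V) \leq 2$.
If the socle of $V$ is concentrated in degree $e-1$, then
$\pdim_\Lambda(V) \leq 1$.
\end{Lem}

\begin{proof}
Let $0 \to F_2 \to F_1 \to F_0 \to V \to 0$ be a minimal graded free
resolution over $G$.
Factoring out the components of degree at least $e$ turns it into a
projective resolution over $\Lambda$.
The Koszul complex shows that the degree $n$ part of
$\operatorname{Tor}_2^G(k,V)$ is the degree $n-2$ part of the socle of
$V$.
Under the additional assumption, $F_2$ is thus generated in degree $e+1$,
and it disappears.
\end{proof}

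Now let $N$ and $M = A_{e-1} \oplus \cdots \oplus A_1 \oplus N$ be as in
Proposition \ref{step}, and put $\Gamma = \End_R(M)$.
Let $\eps_i$ and $\eps$ be the idempotents of $\Gamma$ which belong to the
summands $A_i$ and $N$.
For $Z \in \add(M)$ we have the projective left $\Gamma$-module
$P(Z) = \Hom_R(Z,M)$.

\vspace{0.2cm}
\begin{Lem}\label{quotient}
There is a surjective ring homomorphism $\pi: \Gamma \to \Lambda$ with
\[
\ke(\pi) = \eps\Gamma + \Gamma\eps +
\bigoplus_{1 \leq i,j \leq e-1} (A_j \cap t^{j-i+1}B),
\]
where the summand with index $(i,j)$ is taken in $\eps_j\Gamma\eps_i$.
For every $\Lambda$-module $V$ we have
$\pdim_\Gamma(V) \leq \pdim_\Lambda(V) + 1$.
\end{Lem}

\begin{proof}
By Lemma \ref{conductor}(1), $\gr(R)$ is a subring of the graded ring
$\bigoplus_{n \in \mathbb{Z}} t^nB/t^{n+1}B$.
It coincides with $G$ in all degrees below $e$.
By Lemma \ref{homs} we have $\eps_j\Gamma\eps_i = A_j \cap t^{j-i}B$.
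We let $\pi$ send an element of this group to its class in
$t^{j-i}B/t^{j-i+1}B$, and we let $\pi$ vanish on $\eps\Gamma$ and on
$\Gamma\eps$.

If $i > j$, then $A_j \subseteq t^{j-i+1}B$, so $\pi$ vanishes on
$\eps_j\Gamma\eps_i$.
If $i \leq j$, then $\eps_j\Gamma\eps_i = \m^{j-i} + t^jB$.
Since $i \geq 1$, the image of this group is
$\m^{j-i}/\m^{j-i+1} = G_{j-i}$.
Thus $\pi$ is an additive surjection onto $\Lambda$, and it respects
compositions $A_i \to A_l \to A_j$.
It remains to see that it kills every composition $A_i \to N \to A_j$.
By Lemma \ref{adjoint} such a map has its image in $A_j^- = t^jB$.
So it is the multiplication by an element of
$t^jB \subseteq t^{j-i+1}B$, as required.

For $1 \leq i \leq e-1$, restriction along $A_i \subseteq A_{i-1}$ is an
injective map $P(A_{i-1}) \to P(A_i) = \Gamma\eps_i$.
It is bijective on the components with target $N$, since every map
$A_i \to N$ extends to $B$.
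On the components with target $A_j$ its image is
$A_j:A_{i-1} = A_j \cap t^{j-i+1}B$.
Therefore
\begin{equation}\label{standard}
0 \to P(A_{i-1}) \to P(A_i) \to \Delta_i \to 0
\end{equation}
is exact.
The first term is projective also for $i=1$, because
$A_0 = B \in \add(N)$.
So the projective $\Lambda$-modules have projective dimension at most one
over $\Gamma$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
By Lemma \ref{adjoint}, the ring $\Gamma' = \eps\Gamma\eps$ equals
$\End_B(N)$.
Let $L$ be a simple left $\Gamma$-module.

Suppose first that $\eps L = 0$.
Then $L$ is a factor module of some $P(A_i)$ with $i \geq 1$.
As $A_i$ is local, $P(A_i)$ has a simple top.
So $L$ is also the top of the non-zero factor module $\Delta_i$, and in
particular it is a $\Lambda$-module.
Lemmas \ref{graded} and \ref{quotient} give $\pdim_\Gamma(L) \leq 3$.

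Suppose now that $\eps L \neq 0$.
Then $\eps L$ is a simple $\Gamma'$-module.
Put $\widetilde{L} = \Gamma\eps \otimes_{\Gamma'} \eps L$.
Multiplication gives an exact sequence of $\Gamma$-modules
\begin{equation}\label{induced}
0 \to V \to \widetilde{L} \to L \to 0
\end{equation}
with $\eps V = 0$.
We estimate the projective dimensions of its first two terms.

Lemma \ref{homs} shows that
\[
M^- = t^{e-1}B \oplus \cdots \oplus tB \oplus N \in \add(N).
\]
By Lemma \ref{adjoint}, $\Gamma\eps = \Hom_R(N,M) = \Hom_B(N,M^-)$ is
therefore a projective right $\Gamma'$-module.
Hence the functor $\Gamma\eps \otimes_{\Gamma'} -$ is exact.
Since it preserves projective modules, we obtain
\[
\pdim_\Gamma(\widetilde{L}) \leq \gldim(\Gamma').
\]

To deal with $V$, consider the $B$-module
$W = \Hom_B(N,B) \otimes_{\Gamma'} \eps L$.
The element $t$ is central in $\Gamma'$ and lies in the radical of $B$.
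By Nakayama's lemma it annihilates the simple module $\eps L$, so $tW = 0$.
Multiplication by $t^j$ identifies $W$ with
\[
\eps_j\widetilde{L} = \Hom_B(N,t^jB) \otimes_{\Gamma'} \eps L
\qquad (1 \leq j \leq e-1).
\]
Under these identifications, an element
$a \in \eps_j\Gamma\eps_i \subseteq t^{j-i}B$ acts as the multiplication by
$at^{i-j} \in B$ on $W$.
This action is zero if $a \in t^{j-i+1}B$.
Moreover, $\eps\Gamma$ and $\Gamma\eps$ annihilate $V$, because
$\eps V = 0$.
So $\ke(\pi)$ annihilates $V$, and $V$ is a $\Lambda$-module.

Let $j < e-1$, and let $v \in \eps_jV$ lie in the socle of $V$.
Then $v$ is killed by the elements $x,y$ of $\eps_{j+1}\Gamma\eps_j$.
Considered as an element of $W$, it is killed by $x/t$ and $y/t$.
These generate the unit ideal of $B$, since $\m B = tB$.
Hence $v = 0$.
By Lemma \ref{graded} we have $\pdim_\Lambda(V) \leq 1$, and by Lemma
\ref{quotient} we have $\pdim_\Gamma(V) \leq 2$.
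Now (\ref{induced}) gives
$\pdim_\Gamma(L) \leq \max \{ 3, \gldim(\Gamma') \}$.
\end{proof}

Repeated blowing up leads to multiples of regular curves.
These are handled by a representation-finite artinian ring.

\vspace{0.2cm}
\begin{Lem}\label{base}
Let $S$ be a complete regular local ring of dimension two with maximal
ideal $(x,y)$, and let $R = S/(x^n)$.
Then $M = \bigoplus_{i=1}^n S/(x^i)$ satisfies
$\gldim(\End_R(M)) \leq 3$.
\end{Lem}

\begin{proof}
Put $\Gamma = \End_R(M)$.
The module $\Hom_S(S/(x^i),S/(x^j))$ is generated by the multiplication
by $x^{\max\{j-i,0\}}$, and it is isomorphic to $S/(x^{\min\{i,j\}})$.
The same holds with the discrete valuation ring $S/(y)$ in place of $S$.
So $y$ is a central non-zero-divisor of $\Gamma$, and
$\Gamma/y\Gamma = \End_R(M/yM)$.
Every module over the uniserial ring $S/(x^n,y)$ lies in $\add(M/yM)$.
Hence $\gldim(\Gamma/y\Gamma) \leq 2$ by \cite{A}.
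The simple $\Gamma$-modules are modules over $\Gamma/y\Gamma$, and
$\pdim_\Gamma(\Gamma/y\Gamma) = 1$.
So they have projective dimension at most three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By induction on $\delta(R)$ we define an $R$-lattice $M_R$ with
$R \in \add(M_R)$ and $\gldim(\End_R(M_R)) \leq 3$.
This is enough, since $\omega \cong R$.

If $\delta(R) = 0$, then $R_\red$ is regular.
Thus $R$ has the form considered in Lemma \ref{base}, and we take the
module given there.

If $\delta(R) > 0$, then $e \geq 2$.
By Lemma \ref{delta} the induction hypothesis applies to the factors
$B_1, \ldots, B_r$ of $B$.
The $B$-lattice $N = M_{B_1} \oplus \cdots \oplus M_{B_r}$ has $B$ as a
direct summand, and $\End_B(N) = \prod_q \End_{B_q}(M_{B_q})$ has global
dimension at most three.
By Proposition \ref{step} we can take
\[
M_R = A_{e-1} \oplus \cdots \oplus A_1 \oplus
M_{B_1} \oplus \cdots \oplus M_{B_r}. \qedhere
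\]
\end{proof}

\noindent
{\em Remark.}
If $R$ is reduced, then $M_R$ is a direct sum of local rings.
These are the normalizations of the branches, together with $e'-1$ rings
for each point of multiplicity $e' \geq 2$ which is blown up in the
resolution of $R$.


\section{Proof of Corollary \ref{maincor} and
Theorem \ref{thm2}}\label{applications}


An exact sequence is called {\it $M$-exact} if it stays exact under
$\Hom(M,-)$.
We need a variant of Auslander's criterion, compare
\cite[Lemma 2.1]{EHIS}.
It uses the following theorem of Auslander and Buchweitz \cite{AB}.
Over a complete Cohen--Macaulay local ring, every module is a factor of a
maximal Cohen--Macaulay module by a submodule of finite injective
dimension.
Recall also that a maximal Cohen--Macaulay module of finite injective
dimension is a direct sum of copies of the canonical module.

\vspace{0.2cm}
\begin{Lem}\label{resolution}
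Let $R$ be a curve singularity, and let $M$ be a generator-cogenerator with
$\gldim(\End_R(M)) \leq n+2$, where $n \geq 1$.
Then every $R$-module $X$ has an $M$-exact resolution
\[
0 \to M_n \to \cdots \to M_0 \to X \to 0
\]
with $M_i \in \add(M)$.
\end{Lem}

\begin{proof}
Since $R \in \add(M)$, it suffices to show that the right
$\End_R(M)$-module $\Hom_R(M,X)$ has projective dimension at most $n$.

Let $X$ be a lattice.
Dualizing a free presentation of $\Hom_R(X,\omega)$ gives an exact sequence
$0 \to X \to \omega^a \to \omega^b$.
So $\Hom_R(M,X)$ is a second syzygy, and the claim holds.

For arbitrary $X$, the theorem just quoted gives an exact sequence
\[
0 \to \omega^a \to Y \to X \to 0
\]
with $Y$ a lattice, since submodules of lattices are lattices.
It is $M$-exact, because $\Ext^1_R(M,\omega) = 0$.
As $\Hom_R(M,\omega)$ is projective and $n \geq 1$, the claim for $Y$
implies the claim for $X$.
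\end{proof}

Thus, over a plane curve singularity $R$, every module $X$ has an
$M_R$-exact resolution
\begin{equation}\label{twoterm}
0 \to M_1 \to M_0 \to X \to 0
\qquad \text{with } M_0, M_1 \in \add(M_R).
\end{equation}

We recall some facts on hypersurfaces.
Their singularity category is the stable category of maximal
Cohen--Macaulay modules \cite{Bu}, and the square of the shift fixes all
its objects up to isomorphism.
Assume that $k$ is algebraically closed of characteristic different from
$2$, that $S$ is a power series ring over $k$, and that $g \in S$ is a
non-zero non-unit.
Kn\"orrer \cite{Kn} proved the following, see also \cite[Chapter 8]{LW}:
\begin{itemize}

\item[(K1)]
There is a triangle functor
$\Dsg(S/(g)) \to \Dsg(S[[z]]/(g+z^2))$ such that every object is a direct
summand of an object in its image;

\item[(K2)]
There is a triangle equivalence
$\Dsg(S/(g)) \to \Dsg(S[[u,v]]/(uv-g))$.

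\end{itemize}

\begin{proof}[Proof of Corollary \ref{maincor}]
By (\ref{twoterm}), each object of $\Dsg(R)$ is the cone of a morphism in
$\add(M_R)$.
So the dimension is at most one.
Since the shift has period two on objects and the Krull--Schmidt theorem
holds, the dimension is zero if and only if $R$ is of finite type.

Let $X$ be a bounded complex of $R$-modules, and let $Z$ be its subcomplex
of cycles.
Both $Z$ and $X/Z$ have zero differential.
By (\ref{twoterm}), each of them is the cone of a morphism between finite
sums of shifts of modules in $\add(M_R)$.
So $X$ is obtained from $M_R$ with three cones.
This proves (1), and (2) follows by applying (K1) $n$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $R = k[[x,y]]/(f)$.
Choose a maximal Cohen--Macaulay $T$-module $U'$ which corresponds to $M_R$
under (K2).
Put $U = T \oplus U'$ and $E = \End_T(U)$.

(1) Let $X$ be a maximal Cohen--Macaulay $T$-module.
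Transporting (\ref{twoterm}) along (K2), we obtain a triangle
$U_1 \to U_0 \to X \to U_1[1]$ with $U_0, U_1 \in \add(U)$, such that
every morphism $U \to X$ in the stable category factors through $U_0$.
After adjusting free summands, the triangle comes from an exact sequence
\[
0 \to U_1 \to U_0 \to X \to 0.
\]
A map $U \to X$ which factors through a free module also factors through
the surjection $U_0 \to X$.
Hence the sequence is $U$-exact, and $\pdim_E(\Hom_T(U,X)) \leq 1$.

(2) Let $Z$ be a right $E$-module.
A projective presentation of $Z$ is induced by a map $h$ in $\add(U)$.
Thus $\Hom_T(U,Y)$ is a second syzygy of $Z$, where $Y = \ke(h)$.
By the depth lemma, $Y$ has depth at least two.
Choose an exact sequence
\[
0 \to F \to X \to Y \to 0
\]
with $X$ maximal Cohen--Macaulay and $F$ of finite injective dimension.
Then $F$ has depth at least three.
As $T$ is Gorenstein of dimension three, $F$ is free and
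$\Ext^1_T(U,F) = 0$.
So the sequence is $U$-exact, and (1) gives
$\pdim_E(\Hom_T(U,Y)) \leq 1$.
Therefore $\pdim_E(Z) \leq 3$.
\end{proof}


\section{Proof of Proposition \ref{sharp}}\label{lower}


Following \cite{O}, we take a family of modules and multiply the
self-extensions given by the tangent vectors at a general point.

\begin{proof}[Proof of Proposition \ref{sharp}]
Suppose that $M$ is a generator-cogenerator with
$\gldim(\End_R(M)) \leq c+1$.

(1) Let $C = k[a_1,\ldots,a_c]$ and $\mathcal{Q} = C[u]/(u^{c+1})$.
We let $x_i$ act on $\mathcal{Q}$ as $a_iu$.
By the assumption on $I$, this makes $\mathcal{Q}$ an $R$-$C$-bimodule,
which is free of finite rank over $C$.
A free presentation of $M$ yields a $C$-linear map
$\varphi: \mathcal{Q}^p \to \mathcal{Q}^q$ such that
\[
\Hom_R(M,\mathcal{Q} \otimes_C V) = \ke(\varphi \otimes_C V)
\]
for all $C$-modules $V$.
Since $k$ is infinite, $\cok(\varphi)$ is locally free at some point
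$(\alpha_1,\ldots,\alpha_c) \in k^c$.
After replacing $x_i$ by $x_i - \alpha_iu$, we can assume that this point
is the origin.
There the kernel and the image of $\varphi$ are locally direct summands.
So $\Hom_R(M,\mathcal{Q} \otimes_C -)$ is exact on the $C$-modules of
finite length supported at the origin.

(2) Let $Q = k[u]/(u^{c+1})$ be the fibre of $\mathcal{Q}$ at the origin.
We tensor $\mathcal{Q}$ with the sequence
$0 \to k \to k[a_i]/(a_i^2) \to k \to 0$, on which the other variables
act as zero.
By (1) this gives an $M$-exact sequence, with class
$\eta_i \in \Ext^1_R(Q,Q)$, say.
Splicing these sequences, we represent $\eta_1 \cdots \eta_c$ by an
$M$-exact sequence $\mathcal{E}$.

By Lemma \ref{resolution}, $Q$ has a resolution $M_\bullet$ by modules in
$\add(M)$ with $M_c = 0$.
As $\mathcal{E}$ is $M$-exact, the identity of $Q$ lifts to a chain map
$M_\bullet \to \mathcal{E}$.
It also lifts to a chain map from a free resolution of $Q$ to
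$M_\bullet$.
The composition of these two chain maps vanishes in degree $c$.
Hence $\eta_1 \cdots \eta_c = 0$.

(3) Restrict scalars to $S' = k[[x_1,\ldots,x_c]]$.
The $x_i$ annihilate $Q$, so
\[
\Ext^*_{S'}(Q,Q) = \Ext^*_{S'}(k,k) \otimes_k \End_k(Q).
\]
The first factor is the exterior algebra on classes
$\theta_1, \ldots, \theta_c$ dual to $x_1, \ldots, x_c$.
By construction, $\eta_i$ restricts to $\theta_i \otimes u$.
So $\eta_1 \cdots \eta_c$ restricts to
$\theta_1 \cdots \theta_c \otimes u^c \neq 0$, which contradicts (2).
\end{proof}


\section{An Example}\label{example}


Let $R = k[[s^4,s^5]] \cong k[[x,y]]/(y^4-x^5)$.
This ring has multiplicity four, so it is not of finite type, see
\cite[Chapter 4]{LW}.
Its only branch is singular.
We have $B = k[[s]]$ and $t = s^4$, and the chain of radical embeddings
$R \subseteq A_2 \subseteq A_1 \subseteq B$ is given by
\[
A_2 = k + ks^4 + ks^5 + s^8B \qquad \text{and} \qquad A_1 = k + s^4B.
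\]
Hence $M_R = R \oplus A_2 \oplus A_1 \oplus B$.
Put $\Gamma = \End_R(M_R)$, and denote the simple top of $P(Z)$ by $L(Z)$.
The graded modules $\Delta_1$, $\Delta_2$ and $\Delta_3$ have the dimension
vectors $(1,2,3)$, $(0,1,2)$ and $(0,0,1)$.

(1) The module $\Delta_3$ is simple, and (\ref{standard}) reads
\[
0 \to P(A_2) \to P(R) \to L(R) \to 0.
\]

(2) The Koszul complex gives the exact sequences
\[
0 \to \Delta_3^2 \to \Delta_2 \to L(A_2) \to 0,
\]
\[
0 \to \Delta_3 \to \Delta_2^2 \to \Delta_1 \to L(A_1) \to 0.
\]
Combining them with (\ref{standard}), we get the projective resolutions
\[
0 \to P(A_2)^2 \to P(A_1) \oplus P(R)^2 \to P(A_2) \to L(A_2) \to 0
\]
and
\begin{multline*}
0 \to P(A_2) \to P(A_1)^2 \oplus P(R) \to P(B) \oplus P(A_2)^2\\
\to P(A_1) \to L(A_1) \to 0.
\end{multline*}

(3) For $L = L(B)$ we have $\widetilde{L} = P(B)/sP(B)$.
The module $V$ in (\ref{induced}) has the dimension vector $(1,1,1)$.
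Since $x/t = 1$ and $y/t = s$, the element $x$ acts on it by isomorphisms
between consecutive components, while $y$ acts as zero.
Thus $0 \to \Delta_2 \to \Delta_1 \to V \to 0$ is exact, and we obtain
\begin{multline*}
0 \to P(A_1) \to P(B) \oplus P(A_2) \to P(B) \oplus P(A_1)\\
\to P(B) \to L(B) \to 0.
\end{multline*}

All four simple $\Gamma$-modules have projective dimension at most three,
and $\rdim(R) = 3$.


\end{document}
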